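\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{assu-nota}[thm]{Assumption--Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lt}{lt}

\numberwithin{equation}{section}

\title[Clifford--Severi inequalities with constant $3\,n!$]{Clifford--Severi inequalities with constant $3\,n!$ in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
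We show that a complex projective variety $X$ of dimension $n\geq 3$ whose Albanese map is birational onto its image satisfies $\vol(K_X)\geq 3\,n!\,\chi(\omega_X)$. The singularities of the image are arbitrary. This extends to all dimensions the inequality $K^2\geq 6\chi$ for surfaces, conjectured by Reid and recently proved by Du and Ling. If the Albanese map is only generically finite, a smaller volume forces it to factor through a map of explicitly bounded degree. The results hold for all subcanonical line bundles and give new slope inequalities. The constant is not claimed to be optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a variety of dimension $n$ and let $a:X\longrightarrow A$ be a morphism to an abelian variety, generically finite onto its image. The {\it continuous rank} $h^0_a(X,L)$ of a line bundle $L$ is the least value of $h^0(X,L\otimes a^*\alpha)$ for $\alpha\in\Pic^0(A)$. A {\it Clifford--Severi inequality} is an estimate
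$$
\vol(L)\geq \lambda\, n!\,h^0_a(X,L).
$$
For $L=K_X$ and $a=\alb_X$ the continuous rank is $\chi(\omega_X)$, by generic vanishing (\cite{GL}).

The constant $\lambda=2$ for $K_X$ is the Severi inequality. It is due to Pardini for surfaces (\cite{P}) and to Barja and Zhang in general (\cite{B}, \cite{Z}). Double covers of abelian varieties attain it, so one expects a better constant when $a$ is far from being a double cover. Barja, Pardini and Stoppino (\cite{BPS}) obtained $\lambda=\frac94$ when $a$ is not composed with an involution, and $\lambda=\frac52$ when $X$ is of general type and $a$ is birational onto its image. Their results apply whenever $K_X-L$ is pseudoeffective. For surfaces with birational Albanese map see also Hu and Zhang (\cite{HZ}).

Reid conjectured that minimal surfaces of general type with birational Albanese map satisfy $K^2\geq 6\chi$, that is, $\lambda=3$. This is also Question 7.13 of \cite{BPS}. Du and Ling have just proved it (\cite{DL}, where the history can be found). Their argument goes through Noether's formula and concerns the canonical bundle only. The known inductions on the dimension (\cite{BPS}, \cite{B2}) need an inequality for all line bundles $L\leq K_X$, so they do not carry the theorem of Du and Ling to higher dimension. To our knowledge, $\frac52$ has remained the best general constant in the literature for $n\geq 3$.

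\smallskip

The purpose of this paper is to obtain $\lambda=3$ for every $n\geq 3$. We treat all generically finite maps at once. Let $k(a)$ be the least degree $\geq 2$ of a rational map $X\dashrightarrow X'$ through which $a$ factors, with $k(a)=\infty$ if $a$ is birational onto its image. Put
$$
\lambda(k)=3-\frac{4}{3k-2},\qquad \lambda(\infty)=3 .
$$
Thus $\lambda(2)=2$, $\lambda(3)=\frac{17}{7}$ and $\lambda(4)=\frac{13}{5}$. We call $L$ {\it subcanonical} if $K_X-L+a^*\alpha$ has a nonzero section for some $\alpha\in\Pic^0(A)$. Our result is the following (see Theorem \ref{main}).

\bigskip

\noindent {\bf Main Theorem}. {\it If $n\geq 3$ and $L$ is subcanonical, then}
$$
\vol(L)\geq \lambda(k(a))\; n!\; h^0_a(X,L).
$$

\bigskip

For the canonical bundle this reads as follows (see Corollary \ref{canonical}).

\bigskip

\noindent{\bf Corollary A}. {\it Let $X$ be a variety of maximal Albanese dimension, with $n\geq 3$.
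\begin{itemize}
\item[(i)] If $\alb_X$ is birational onto its image, then $\vol(K_X)\geq 3\,n!\,\chi(\omega_X)$.
\item[(ii)] If $\alb_X$ is not composed with an involution, then $\vol(K_X)\geq \frac{17}{7}\,n!\,\chi(\omega_X)$.
\item[(iii)] If $\chi(\omega_X)>0$ and $\vol(K_X)\leq(3-\eta)\,n!\,\chi(\omega_X)$ with $\eta>0$, then $\alb_X$ factors through a rational map $X\dashrightarrow X'$ of degree between $2$ and $\frac23+\frac{4}{3\eta}$.
\end{itemize}}

\bigskip

Since the Main Theorem covers all subcanonical line bundles, it can be combined with the continuous version of Xiao's method due to Barja (\cite{B2}). For fibrations of maximal Albanese dimension, Hu and Zhang proved the slope inequality with constant $2\,n!$ (\cite{HZ}). In the situation below, \cite{B2} gives $\frac52\,n!$ when the fibres are of general type. We obtain (see Corollary \ref{slope}):

\bigskip

\noindent{\bf Corollary B}. {\it Let $f:X\longrightarrow B$ be a fibration over a curve, with $n\geq 4$. Assume that $\alb_X$ maps a general fibre birationally onto its image. Then $\vol(K_f)\geq 3\,n!\,\chi_f$.}

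\bigskip

We do not obtain optimal constants, except for $k=2$. Smooth ample divisors in abelian varieties have $\vol(K_X)=(n+1)!\,\chi(\omega_X)$, and we leave open whether $(n+1)!$ is the correct constant in Corollary A (i). Note also that our hypothesis on $L$ is stronger than the numerical one of \cite{BPS}.

\smallskip

The main step takes place in dimension three and does not use \cite{DL}. For a base point free divisor $M\leq K$ on a threefold we prove, up to error terms,
$$
12\,h^0(M)\ \leq\ h^0(2M)\ \leq\ 3\,h^0(M)+\tfrac12M^3
$$
in the birational case. The lower bound comes from slicing $H^0(M)$ into linear series on a curve and applying Castelnuovo's lemma to each slice. Castelnuovo-type estimates for multiples of a line bundle were already used in this subject in \cite{BPS}. The upper bound comes from the residue theorem on the intersection of three members of $|M|$. Pardini's covering trick (\cite{P}) makes the error terms negligible.

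\smallskip

In Section 2 we study the invariant $k(a)$ and set up the covering trick. Section 3 contains the slicing method and the two estimates. In Section 4 we prove the Main Theorem and its corollaries, and compare the constants with examples.

\bigskip

\noindent {\underline{Notations and Conventions}} The ground field is $\C$. A variety is irreducible and projective, and it is smooth unless it arises as an image or a normalization. Line bundles are often written additively. For spaces of sections $V$ and $W$, we denote by $VW$ the span of their products and by $V^m$ the span of the $m$-fold products. We put $q(Y)=h^1(Y,\OO_Y)$. For Bertini's theorems, Kawamata--Viehweg vanishing and the basic properties of the volume we refer to \cite{L}.

\bigskip

\section{The covering index}

In this section we check that the invariant $k(a)$ is preserved by the two operations used later: hyperplane sections and base change by multiplication maps.

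\begin{defn}
Let $\psi$ be a morphism defined on a variety $Y$ and generically finite onto its image. The {\it covering index} $k(\psi)$ is the minimum of $[\C(Y):E]$ over the fields $E$ with
$$
\C(\psi(Y))\subseteq E\subsetneq \C(Y).
$$
If there is no such field we put $k(\psi)=\infty$.
\end{defn}

Thus $k(\psi)\geq 3$ means that $\psi$ is not composed with an involution. The index does not depend on the birational model of $Y$. Let $G$ be the group of the Galois closure of $\C(Y)/\C(\psi(Y))$, and let $G_0$ be the subgroup fixing $\C(Y)$. By the Galois correspondence, $k(\psi)$ depends only on the pair $(G,G_0)$.

\begin{lem}\label{section}
Let $\psi:Y\longrightarrow \mathbb P^s$ be generically finite onto its image, with $\dim Y\geq 2$. The preimage $Z$ of a general hyperplane is a variety, $\psi_{|Z}$ is generically finite onto its image, and $k(\psi_{|Z})=k(\psi)$.
\end{lem}

\begin{proof}
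Let $\widetilde Y$ be the normalization of $\psi(Y)$ in the Galois closure. Over a dense open subset of $\psi(Y)$ the map $\widetilde Y\to\psi(Y)$ is an \'etale $G$-cover and $Y$ coincides with $\widetilde Y/G_0$. A general hyperplane meets this open set. By Bertini's theorems, $Z$ is smooth and irreducible, and the preimage $\widetilde Z$ of the hyperplane in $\widetilde Y$ is irreducible. Hence $\C(\widetilde Z)/\C(\psi(Z))$ is Galois with group $G$, and $\C(Z)$ is the fixed field of $G_0$.
\end{proof}

\begin{rem}\label{generating}
To prove the Main Theorem we may assume that $a^*:\Pic^0(A)\to\Pic^0(X)$ is injective. Indeed, let $A'$ be the dual of the image of $a^*$. Up to a translation, $a$ factors through a morphism $a':X\to A'$ such that $a'^*$ is injective and has the same image as $a^*$. The continuous rank and the notion of subcanonical bundle are therefore the same for $a$ and $a'$. Moreover $a'$ is generically finite onto its image, $k(a')\geq k(a)$, and $\lambda(k)$ increases with $k$.
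\end{rem}

\begin{assu-nota}\label{covers}
Let $a:X\to A$ be generically finite onto its image, with $a^*$ injective. Fix a very ample line bundle $H_A$ on $A$ and put $H_0=a^*H_A$. Let $d$ be a prime number larger than the degree of $X\to a(X)$. Base change by the multiplication map $\mu_d:A\to A$ gives morphisms
$$
\nu_d:X_d\longrightarrow X,\qquad a_d:X_d\longrightarrow A,
$$
where $\nu_d$ is \'etale of degree $N=d^{2\dim A}$. We put $H=a_d^*H_A$. Then
\begin{equation}\label{small}
d^2H\equiv \nu_d^*H_0 .
\end{equation}
\end{assu-nota}

\begin{lem}\label{coverlemma}
In the situation of {\rm \ref{covers}}:
\begin{itemize}
\item[(i)] $X_d$ is connected, and $h^0(X_d,\nu_d^*L)\geq N\,h^0_a(X,L)$ for every line bundle $L$.
\item[(ii)] $k(a_d)=k(a)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The sheaf $\nu_{d*}\OO_{X_d}$ is the sum of the $N$ line bundles $a^*\tau$, where $\tau\in\Pic^0(A)$ is of order dividing $d$. Only one of them is trivial. Both statements follow.

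(ii) By (i), $a_d(X_d)=\mu_d^{-1}(a(X))$ is irreducible. Its function field is a Galois extension of $\C(a(X))$ of degree a power of $d$. The order of $G$ divides $(\deg a)!$, so it is prime to $d$. Hence this extension is linearly disjoint from the Galois closure of $\C(X)/\C(a(X))$, and the pair $(G,G_0)$ is the same for $a$ and $a_d$.
\end{proof}

\bigskip

\section{The slicing method}

\begin{assu-nota}\label{slices}
Let $Y$ be a variety of dimension $n$ and $H$ a line bundle on $Y$. Let $U\subseteq H^0(Y,H)$ be a base point free subspace whose morphism $\psi$ is generically finite onto its image. In particular $H$ is nef and big. Fix $0\leq r\leq n-1$ and general sections $\sigma_0,\dots,\sigma_r\in U$. Put
$$
Z_i=\{\sigma_1=\dots=\sigma_i=0\},\qquad Z=Z_r .
$$
By Lemma \ref{section}, $Z$ is a variety of dimension $n-r$ and $k(\psi_{|Z})=k(\psi)$.
\end{assu-nota}

We use the valuation of this flag, as in the theory of Okounkov bodies (\cite{LM}). Let $s$ be a nonzero section of a line bundle $D$, and put $s_0=s$. Define successively
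$$
x_i={\rm ord}_{Z_i}(s_{i-1}),\qquad s_i=(s_{i-1}/\sigma_i^{x_i})_{|Z_i}.
$$
This gives a vector $v(s)=(x_1,\dots,x_r)\in\N^r$ and a nonzero section $s_r$ on $Z$.

Order $\N^r$ lexicographically and write $|x|=\sum x_i$. The sections with $v(s)\geq x$, together with $0$, form a subspace $\mathcal F^x\subseteq H^0(Y,D)$. There is a linear map
$$
\lt_x:\mathcal F^x\longrightarrow H^0(Z,D-|x|H)
$$
which sends $s$ to $s_r$ if $v(s)=x$, and to $0$ otherwise. If $s\in\mathcal F^x$ and $s'\in\mathcal F^{x'}$ are sections of any two line bundles, then $ss'\in\mathcal F^{x+x'}$ and
$$
\lt_{x+x'}(ss')=\lt_x(s)\lt_{x'}(s').
$$

\begin{defn}
The {\it slices} of $D$ are the spaces $V_x=\lt_x(\mathcal F^x)\subseteq H^0(Z,D-|x|H)$. We denote by $\Sigma$ the set of $x\in\N^r$ with $V_x\neq 0$. When $r=0$ the only slice is $H^0(Y,D)$.

For a nonzero linear system $W$ on $Z$, we denote by $\delta(W)$ the top self-intersection of its moving part, on a birational model where this moving part is base point free.
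\end{defn}

\begin{lem}\label{slicing}
Fix $j\geq 1$ and put $W_x=V_x\,(U_{|Z})^j$ for $x\in\Sigma$. Then:
\begin{itemize}
\item[(i)] $h^0(Y,D)=\sum_{x\in\Sigma}\dim V_x$, and $|x|\leq D\cdot H^{n-1}/H^n$ for all $x\in\Sigma$.
\item[(ii)] For every $m\geq 1$,
$$h^0\big(Y,m(D+(r+j)H)\big)\geq m^r\sum_{x\in\Sigma}\dim W_x^m .$$
\item[(iii)] $\displaystyle \vol(D+(r+j)H)\geq \frac{n!}{(n-r)!}\sum_{x\in\Sigma}\delta(W_x)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The slices are the graded pieces of a filtration of $H^0(Y,D)$. If $V_x\neq 0$, then $D-|x|H$ is effective on $Z$. Its intersection with $H^{n-r-1}$ on $Z$ is then nonnegative.

\smallskip

(ii) Put $D'=D+(r+j)H$. We prove that, for any line bundle $P$ on $Y$,
\begin{equation}\label{twisted}
h^0(Y,mD'+P)\geq m^r\sum_{x\in\Sigma}\dim\big(W_x^m\; H^0(Y,P)_{|Z}\big).
\end{equation}
The case $P=0$ is (ii). Take $x\in\Sigma$ and $y\in\{0,\dots,m-1\}^r$. Consider the products
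$$
t_1\cdots t_m\cdot u\cdot p\cdot\sigma_1^{y_1}\cdots\sigma_r^{y_r}\,\sigma_0^{rm-|y|},
$$
where $t_1,\dots,t_m\in\mathcal F^x\subseteq H^0(Y,D)$, $u\in U^{jm}$ and $p\in H^0(Y,P)$. They are sections of $mD'+P$ and lie in $\mathcal F^{mx+y}$. Their images under $\lt_{mx+y}$ span
$$
W_x^m\;H^0(Y,P)_{|Z}\;(\sigma_{0|Z})^{rm-|y|}.
$$
So this space is contained in the slice of $mD'+P$ of index $mx+y$. Different pairs $(x,y)$ give different indices, and (\ref{twisted}) follows from (i).

\smallskip

(iii) Let $E_x\subseteq\C(Z)$ be the field generated by the ratios of elements of $W_x$. Since $j\geq 1$, it contains $\C(\psi(Z))$. Hence the map given by $W_x$ has finite degree $e_x=[\C(Z):E_x]$, and its image has dimension $n-r$ and degree $\delta(W_x)/e_x$. The Hilbert function of the image gives
$$
e_x\dim W_x^m=\frac{\delta(W_x)}{(n-r)!}\,m^{n-r}+O(m^{n-r-1}).
$$
Choose $P$ very ample, and so positive that the ratios of elements of $H^0(Y,P)_{|Z}$ to a fixed one span $\C(Z)$ over $\C(\psi(Z))$. Then $H^0(Y,P)_{|Z}$ contains $e_x$ sections which are linearly independent over $E_x$. Therefore
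$$
\dim\big(W_x^m\,H^0(Y,P)_{|Z}\big)\geq e_x\dim W_x^m .
$$
On the other hand $h^0(Y,mD'+P)\leq h^0(Y,mD')+O(m^{n-1})$. Divide (\ref{twisted}) by $m^n/n!$ and let $m$ tend to infinity.
\end{proof}

When $Z$ is a curve, the slices are controlled by the theorems of Clifford and Castelnuovo.

\begin{lem}\label{curve}
In Lemma {\rm \ref{slicing}} take $n=3$, $r=2$ and $j=1$. Assume that $D\cdot H^2\leq K_Y\cdot H^2$, and let $x\in\Sigma$.
\begin{itemize}
\item[(i)] If $W_x$ maps the curve $Z$ birationally onto its image, then
$$\dim W_x^2\geq 3\dim V_x,\qquad \delta(W_x)\geq 2\dim V_x .$$
\item[(ii)] Otherwise $k(\psi)$ is finite and
$$\dim W_x^2\geq 2\dim V_x,\qquad \delta(W_x)\geq k(\psi)\dim V_x .$$
\end{itemize}
\end{lem}

\begin{proof}
Put $w=\dim W_x$ and $\delta=\delta(W_x)$. Nonzero spaces of sections on a curve satisfy $\dim VW\geq\dim V+\dim W-1$, as one sees from the vanishing orders at a point. Since $\dim U_{|Z}\geq 2$, we have
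$$
w-1\geq\dim V_x .
$$

(i) We have $\delta\leq (D+H)\cdot H^2\leq (K_Y+2H)\cdot H^2=2g(Z)-2$. Clifford's theorem gives $\delta\geq 2w-2$, which proves the second inequality.

The image of $Z$ is a nondegenerate curve of degree $\delta$ in $\mathbb P^{w-1}$. Its general hyperplane section consists of $\delta$ points in linearly general position in $\mathbb P^{w-2}$. By Castelnuovo's lemma (\cite{ACGH}, Chapter III) they impose at least $\min(\delta,2w-3)=2w-3$ conditions on quadrics. The elements of $W_x^2$ divisible by the equation of the hyperplane form a subspace of dimension $w$ vanishing at these points. Hence $\dim W_x^2\geq 3w-3$.

(ii) We have $\dim W_x^2\geq 2w-1$. The field $E_x$ is a proper subfield of $\C(Z)$ containing $\C(\psi(Z))$. So the map given by $W_x$ has degree at least $k(\psi_{|Z})=k(\psi)$. Its image has degree at least $w-1$.
\end{proof}

We turn to the upper bound. The argument is the classical one which shows that a hyperplane section of a canonical curve is a self-associated set of points (see \cite{EP}). Here it is applied to $2M$ on a threefold.

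\begin{prop}\label{duality}
Let $Y$ be a threefold and $M$ a big and base point free line bundle such that $K_Y-M$ has a nonzero section $\theta$. Then
$$
h^0(Y,2M)\leq 3\,h^0(Y,M)+\tfrac12M^3+3\,q(Y).
$$
\end{prop}

\begin{proof}
Take general sections $t_1,t_2,t_3$ of $M$. Then $S=\{t_1=0\}$ is a smooth connected surface and $C=S\cap\{t_2=0\}$ is a smooth connected curve. The scheme $\Gamma=C\cap\{t_3=0\}$ consists of $M^3$ reduced points, and $\theta$ vanishes at none of them.

Kawamata--Viehweg vanishing gives $H^1(Y,-M)=H^2(Y,-M)=0$, so $q(S)=q(Y)$. The restriction sequences for $M$ then give
$$
h^0(S,M)\leq h^0(Y,M)+q(Y),\qquad h^0(C,M)\leq h^0(Y,M)+2\,q(Y).
$$
Let $I$ be the image of $H^0(C,2M)$ in $H^0(\Gamma,2M)$. The restriction sequences for $2M$ give
$$
h^0(Y,2M)\leq h^0(Y,M)+h^0(S,M)+h^0(C,M)+\dim I .
$$
It remains to prove that $\dim I\leq\frac12M^3$.

By adjunction $K_C=(K_Y+2M)_{|C}$. If $u$ and $u'$ are sections of $2M$ on $C$ near $\Gamma$, then $\theta uu'/t_3$ is a meromorphic differential with at most simple poles on $\Gamma$. The formula
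$$
\langle u,u'\rangle=\sum_{p\in\Gamma}\Res_p\frac{\theta\, u\,u'}{t_3}
$$
defines a bilinear form on $H^0(\Gamma,2M)$. It is diagonal with nonzero coefficients, hence nondegenerate. By the residue theorem it vanishes on $I\times I$. So $I$ has at most half the dimension of $H^0(\Gamma,2M)$.
\end{proof}

\bigskip

\section{Clifford--Severi and slope inequalities}

We first combine the two estimates into an inequality on threefolds with an explicit error term. No abelian variety is involved at this stage.

\begin{prop}\label{threefold}
Let $(Y,H,U,\psi)$ be as in {\rm \ref{slices}}, with $n=3$, and put $k=k(\psi)$. Let $M$ be a base point free line bundle such that $K_Y-M$ has a nonzero section. Put
$$
\kappa=(K_Y+6H)\cdot H^2,\qquad \varepsilon=\frac{\kappa^2}{H^3}.
$$
Then
$$
6\,\lambda(k)\,h^0(Y,M)\leq (M+3H)^3+162\,\varepsilon .
$$
\end{prop}

\begin{proof}
We use the flag $Y\supset Z_1\supset Z_2=Z$. Note that $0\leq M\cdot H^2\leq K_Y\cdot H^2$. Hence $\varepsilon\geq\kappa\geq 6H^3\geq 6$.

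\smallskip

\noindent{\it Step 1: error terms.} Let $D$ be a line bundle with $D\cdot H^2\leq 2\kappa$. Restricting to $Z_1$, and then repeatedly to $Z$, we get
$$
h^0(Y,D)-h^0(Y,D-H)\leq\sum_{i\geq 0}h^0(Z,D-iH).
$$
The sum has at most $2\kappa/H^3+1\leq 3\kappa/H^3$ nonzero terms. Each of them is at most $2\kappa+1\leq 3\kappa$. Therefore
\begin{equation}\label{error}
h^0(Y,D)\leq h^0(Y,D-H)+9\,\varepsilon .
\end{equation}
Kawamata--Viehweg vanishing on $Y$ and on $Z_1$ shows that $H^1(Y,\OO_Y)$ injects into $H^1(Z,\OO_Z)$. Since $2g(Z)-2\leq\kappa$, we obtain $q(Y)\leq\varepsilon$.

If $h^0(Y,M-H)=0$, then (\ref{error}) gives $h^0(Y,M)\leq 9\varepsilon$. The proposition follows in this case, because $6\lambda(k)\leq 18$. So we may assume that $M-H$ is effective. Then $M$ is big.

\smallskip

\noindent{\it Step 2: the upper bound.} Apply (\ref{error}) to $D=2M+iH$ for $i=1,\dots,6$, and then Proposition \ref{duality}. We obtain
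\begin{equation}\label{upper}
h^0(Y,2M+6H)\leq 3\,h^0(Y,M)+\tfrac12M^3+57\,\varepsilon .
\end{equation}

\smallskip

\noindent{\it Step 3: the lower bounds.} Consider the slices $V_x$ of $M$, and put $W_x=V_x\,U_{|Z}$. Let $\beta$ be the sum of the numbers $\dim V_x$ over those $x\in\Sigma$ for which $W_x$ is birational. Let $\gamma$ be the sum over the remaining $x$. Then $\beta+\gamma=h^0(Y,M)$, and $\gamma=0$ if $k=\infty$.

Lemma \ref{slicing} (ii) with $m=2$, together with Lemma \ref{curve}, gives
\begin{equation}\label{lower}
h^0(Y,2M+6H)\geq 4\,(3\beta+2\gamma).
\end{equation}
Comparing with (\ref{upper}) and using $M^3\leq(M+3H)^3$, we find
\begin{equation}\label{first}
18\beta+10\gamma\leq (M+3H)^3+114\,\varepsilon .
\end{equation}
This proves the proposition when $k=\infty$.

If $k$ is finite, Lemma \ref{slicing} (iii) and Lemma \ref{curve} also give
\begin{equation}\label{second}
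12\beta+6k\gamma\leq (M+3H)^3 .
\end{equation}
Multiply (\ref{first}) by $\frac{3k-6}{3k-2}$ and (\ref{second}) by $\frac{4}{3k-2}$. These two weights are nonnegative and add up to $1$. In the sum, both $\beta$ and $\gamma$ have coefficient
$$
\frac{54k-60}{3k-2}=6\,\lambda(k).
$$
This concludes the proof.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a variety of dimension $n\geq 3$ and let $a:X\longrightarrow A$ be a morphism to an abelian variety, generically finite onto its image. If $L$ is subcanonical, then
$$
\vol(L)\geq\lambda(k(a))\;n!\;h^0_a(X,L).
$$
\end{thm}

\begin{proof}
We may assume that $h^0_a(X,L)>0$ and, by Remark \ref{generating}, that $a^*$ is injective. Twisting $L$ by an element of $a^*\Pic^0(A)$ changes neither side of the inequality. So we may also assume that $K_X-L$ has a nonzero section. Put $k=k(a)$.

We use the covers of \ref{covers}, and write $L_d=\nu_d^*L$. Apply \ref{slices} to $X_d$, with $U=a_d^*H^0(A,H_A)$ and $r=n-3$. This gives a threefold $Z\subseteq X_d$. By Lemmas \ref{section} and \ref{coverlemma}, the morphism defined by $U_{|Z}$ has covering index $k$. As $Z$ is general, the line bundle
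$$
K_Z-{L_d}_{|Z}=\big(\nu_d^*(K_X-L)+(n-3)H\big)_{|Z}
$$
has a nonzero section.

Let $V_x\subseteq H^0(Z,L_d-|x|H)$, for $x\in\Sigma$, be the nonzero slices of $L_d$. For each $x$ choose a birational morphism $Y_x\to Z$ such that the moving part $M_x$ of $V_x$ on $Y_x$ is base point free. We keep the letter $H$ for the pullback of $H$ to $Y_x$. Then $h^0(Y_x,M_x)\geq\dim V_x$. Moreover $K_{Y_x}-M_x$ has a nonzero section: it is the sum of $K_{Y_x/Z}$, the fixed part of $V_x$, and the pullback of $K_Z-L_d+|x|H$.

Exceptional divisors of $Y_x\to Z$ have zero intersection with $H^2$. So the number $\varepsilon$ of Proposition \ref{threefold} is the same for all $x$, namely
$$
\varepsilon_d=\frac{\big((K_{X_d}+(n+3)H)\cdot H^{n-1}\big)^2}{H^n},
$$
and that proposition gives
$$
6\,\lambda(k)\dim V_x\leq (M_x+3H)^3+162\,\varepsilon_d .
$$
Now $(M_x+3H)^3=\delta\big(V_x\,(U_{|Z})^3\big)$. We add over $x\in\Sigma$, and use Lemma \ref{coverlemma} (i) and Lemma \ref{slicing} (i) and (iii) with $j=3$. The result is
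\begin{equation}\label{finitelevel}
6\,\lambda(k)\,N\,h^0_a(X,L)\leq\frac{6}{n!}\vol(L_d+nH)+162\,\varepsilon_d\,|\Sigma| .
\end{equation}

It remains to let $d$ grow. By (\ref{small}), for every line bundle $D$ on $X$ we have
$$
H^n=N\,d^{-2n}H_0^n,\qquad \nu_d^*D\cdot H^{n-1}=N\,d^{-2(n-1)}\,D\cdot H_0^{n-1},
$$
where $H_0^n>0$. Hence $\varepsilon_d=O(N\,d^{-2(n-2)})$. Lemma \ref{slicing} (i) gives $|\Sigma|=O(d^{2(n-3)})$. So the last term of (\ref{finitelevel}) is $O(N\,d^{-2})$. Again by (\ref{small}),
$$
\vol(L_d+nH)=N\vol\Big(L+\frac{n}{d^2}H_0\Big).
$$
Divide (\ref{finitelevel}) by $6N$ and let the prime $d$ tend to infinity. The theorem follows from the continuity of the volume.
\end{proof}

\begin{cor}\label{canonical}
Let $X$ be a variety of maximal Albanese dimension, with $n\geq 3$. Then
$$
\vol(K_X)\geq\lambda(k(\alb_X))\;n!\;\chi(\omega_X).
$$
In particular, Corollary {\rm A} holds.
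\end{cor}

\begin{proof}
By \cite{GL}, the higher cohomology of $\omega_X\otimes\alpha$ vanishes for general $\alpha\in\Pic^0(X)$. So $h^0_{\alb_X}(X,K_X)=\chi(\omega_X)$, and Theorem \ref{main} applies. Parts (i) and (ii) of Corollary A are the cases $k=\infty$ and $k\geq 3$. In part (iii) we have $\lambda(k)\leq 3-\eta$, which means $k\leq\frac23+\frac4{3\eta}$.
\end{proof}

\bigskip

We now consider fibrations. Let $f:X\to B$ be a fibration over a curve, with general fibre $F$. Let $a:X\to A$ be a morphism such that $a^*$ is injective and $a_{|F}$ is generically finite onto its image. Following \cite{B2}, we denote by $\deg_a^+f_*L$ the degree of the largest nef subbundle of $f_*(L\otimes a^*\alpha)$, for general $\alpha\in\Pic^0(A)$. For $K_f=K_X-f^*K_B$ this degree is
$$
\chi_f=\chi(\omega_X)-\chi(\omega_B)\chi(\omega_F)
$$
(see \cite{B2}, Example 2.5, and \cite{HZ}). We need the following output of the continuous Xiao's method.

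\begin{thm}[Barja, \cite{B2}, Lemma 3.1 and inequalities (3.2), (3.3)]\label{xiao}
Assume that $\deg^+_af_*L>0$. There are a birational morphism $\overline F\to F$, nef line bundles $P_1,\dots,P_m$ on $\overline F$, positive integers $r_i$, and rational numbers $\mu_1>\dots>\mu_m\geq\mu_{m+1}=0$ such that:
\begin{itemize}
\item[(i)] $(L+a^*\alpha_0)_{|\overline F}-P_i$ is effective for some $\alpha_0\in\Pic^0(A)$, and $h^0_a(\overline F,P_i)\geq r_i$;
\item[(ii)] $\deg_a^+f_*L=\sum_{i=1}^m r_i(\mu_i-\mu_{i+1})$;
\item[(iii)] $\vol(L)\geq n\sum_{i=1}^mP_i^{n-1}(\mu_i-\mu_{i+1})$.
\end{itemize}
\end{thm}

\begin{cor}\label{slope}
In the above situation, assume that $n\geq 4$ and that $L_{|F}$ is subcanonical. Then
$$
\vol(L)\geq\lambda(k(a_{|F}))\;n!\;\deg_a^+f_*L .
$$
In particular $\vol(K_f)\geq\lambda(k(a_{|F}))\,n!\,\chi_f$, and Corollary {\rm B} holds.
\end{cor}

\begin{proof}
We may assume that $\deg_a^+f_*L>0$. By Theorem \ref{xiao} (i), each $P_i$ is subcanonical on $\overline F$. Since $\dim\overline F\geq 3$, Theorem \ref{main} gives
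$$
P_i^{n-1}\geq\lambda(k(a_{|F}))\,(n-1)!\,r_i .
$$
Insert this in Theorem \ref{xiao} (iii) and use (ii).
\end{proof}

\bigskip

We finish by measuring the distance between our constants and the examples.

\begin{ex}
Let $X\to A$ be a cyclic cover of prime degree $k$ of an abelian variety of dimension $n\geq 3$, branched along a smooth member of $|kD|$ with $D$ ample. Its covering index is $k$, and
$$
\frac{\vol(K_X)}{n!\,\chi(\omega_X)}=\frac{k\,(k-1)^n}{1^n+2^n+\dots+(k-1)^n}.
$$
For $k=2$ this equals $\lambda(2)$. For $k=3$ and $n=3$ it equals $\frac83$, while $\lambda(3)=\frac{17}7$.

If $X$ is a smooth ample divisor in an abelian variety of dimension $n+1$, the same ratio is $n+1$. So the best constant $c$ in the inequality $\vol(K_X)\geq c\,\chi(\omega_X)$ for threefolds with birational Albanese map lies between $18$ and $24$.
\end{ex}

\begin{rem}
For a smooth threefold with $K_X$ nef and big, the Riemann--Roch formula gives
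$$
\chi(\omega_X)=\tfrac1{24}K_X\cdot c_2(X),\qquad h^0(X,2K_X)=\tfrac12K_X^3+3\chi(\omega_X).
$$
If the Albanese map is birational onto its image, Corollary A therefore says that $K_X\cdot c_2(X)\leq\frac43K_X^3$. The second formula also shows that the main terms of Proposition \ref{duality} are the correct ones. To reach $24$ by this method one would have to replace $12\beta$ by $15\beta$ in (\ref{lower}), up to an error term. We do not know how to do this.
\end{rem}

\bigskip

\end{document}
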